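\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\rs}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\hS}{\widehat S}
\newcommand{\hA}{\widehat A}
\newcommand{\tS}{\widetilde S}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Plane bipolar orientations with arbitrary face weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou, Fusy and Raschel proved that plane bipolar orientations with bounded face degrees have a D-finite generating function, and that their number grows like $\kappa\gamma^n n^{-4}$. We allow an arbitrary nonnegative weight for each face degree, and determine exactly when these two properties hold. The series that records edges and boundary lengths is D-finite if and only if the series of the weights is algebraic. The estimate $\kappa\gamma^nn^{-4}$ holds if and only if the weights are critical with finite variance, which is one moment less than the general theory of walks in cones requires. The dependence on the boundary lengths is universal, whatever the tail of the weights. We also find the asymptotic behaviour for all regularly varying weights. There is a stable phase with exponent $2+4/\alpha$, and a condensed phase with exactly two giant faces. The proofs rest on a new constant term formula for quadrant tandem walks, which also counts orientations with a prescribed number of faces of each degree in terms of Kostka numbers.
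\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{planar map} is a connected multigraph drawn in the plane without crossings, considered up to deformation. A \emph{bipolar orientation} of a map directs its edges so that there is no directed cycle, only one source and only one sink, these two vertices lying on the outer face. The enumeration of these objects goes back to Tutte~\cite{Tutte}, whose work on chromatic sums shows that the triangulations of a digon with $2k$ inner faces carry altogether
\begin{equation}\label{tutte}
\frac{2\,(3k)!}{k!\,(k+1)!\,(k+2)!}
\end{equation}
bipolar orientations. Much later, Baxter~\cite{Baxter} solved the case of general maps. Both sequences have a D-finite generating function, and both grow like $\kappa\gamma^nn^{-4}$.

Bousquet-M\'elou, Fusy and Raschel~\cite{BFR} showed that these two properties persist when each inner face of degree $r+2$ receives a weight $z_r\ge0$, provided that \emph{finitely many} weights are non-zero. They used a bijection of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} (KMSW for short) between bipolar orientations and certain quadrant walks, called tandem walks, together with the limit theorems of Denisov and Wachtel~\cite{DW15} for random walks in cones.

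Less is known for unbounded degrees. The theory of~\cite{DW15,DW21} allows unbounded steps. For tandem walks it requires a zero drift and a finite \emph{third} moment, and this moment condition cannot be weakened for general walks with the same cone exponent (see the discussion in~\cite{DW21}). The scaling limit of~\cite{KMSW} is proved under such assumptions, and that paper asks what happens beyond them. Some tandem models with infinitely many steps are counted by Fusy, Narmanli and Schaeffer~\cite{FNS}. Kavvadias and Miller~\cite{KM} study critical weights in the domain of attraction of an $\alpha$-stable law, and obtain a local limit when the boundary lengths grow like $n^{1/\alpha}$. Their results do not give the enumeration with fixed boundary. The work~\cite{CDPW} on stable walks in cones assumes a rotationally invariant limit, which excludes tandem walks.

In this paper we let the weights be arbitrary, and we find necessary and sufficient conditions for both properties (precise statements are in Section~\ref{sec:results}).
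\begin{itemize}
\item The series counting orientations by edges and boundary lengths is D-finite if and only if $\sum_r z_rx^r$ is algebraic. For degrees restricted to a set $\Omega$, this means that $\Omega$ is eventually periodic.
\item An estimate $\kappa\gamma^nn^{-4}$ with $\kappa>0$ holds if and only if the associated random walk has zero drift and a finite \emph{second} moment.
\end{itemize}
We also prove a ratio limit theorem that needs no moment or regularity assumption, and we treat all regularly varying weights. For instance, give the weight $gs^{-\beta}$ to each inner face of degree $s\ge 2$, where $\beta>3$, and let $1/g_c=\sum_s\binom{s-1}2s^{-\beta}$. For fixed boundary lengths, the weighted number of orientations with $n$ edges is equivalent to a constant times $\gamma^n$ times
\[
\begin{cases}
n^{-4} & \text{if } g>g_c, \text{ or if } g=g_c \text{ and } \beta>4,\\
n^{-4}(\log n)^{-2} & \text{if } g=g_c \text{ and } \beta=4,\\
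n^{-2\beta/(\beta-2)} & \text{if } g=g_c \text{ and } 3<\beta<4,\\
n^{-2\beta} & \text{if } g<g_c.
\end{cases}
\]
In the last case, a random orientation of a digon has two faces of linear degree, and all the others are much smaller. This gives, for regularly varying weights, an answer to the question of~\cite{KMSW} in the subcritical case. It should be compared with simply generated trees, where condensation produces a single giant vertex~\cite{Janson,KR}.

All these results come from exact formulas. The simplest one extends~\eqref{tutte} to any distribution of face degrees: the number of bipolar orientations with outer degree~$2$, with $k+2$ vertices, $n+1$ edges and $n_r$ inner faces of degree $r+2$ for each $r$, is
\begin{equation}\label{digon}
\frac{2\,n!}{(k+2)!\,\prod_r n_r!}\;K_{(k,k),\nu},
\end{equation}
where $K_{(k,k),\nu}$ is a Kostka number and $\nu$ has $n_r$ parts equal to $r$. Such formulas trade the quadrant constraint for a multiplicity in a power of a character of $U(2)$, which can be estimated by elementary means.

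\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:KMSW} recalls the KMSW bijection and the two results of~\cite{BFR} that we use. Our theorems are stated in Section~\ref{sec:results}. The exact formulas are established in Section~\ref{sec:exact}, and the criterion for D-finiteness in Section~\ref{sec:DF}. Section~\ref{sec:ratio} contains the ratio limit theorem, which reduces all asymptotic questions to walks that start and end at the origin. These walks are counted asymptotically in Section~\ref{sec:asympt}. We end in Section~\ref{sec:final} with a complement and an open question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bipolar orientations and tandem walks}\label{sec:KMSW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The outer face of a bipolar orientation is bounded by two directed paths from the source to the sink, its \emph{left} and \emph{right boundaries}. A \emph{tandem walk} is a walk in $\zs^2$ made of \emph{SE steps} $(1,-1)$ and \emph{face steps} $(-i,j)$ with $i,j\ge0$. The \emph{level} of such a face step is $i+j$.

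\begin{Theorem}[{\cite{KMSW}; see \cite[Cor.~2.2]{BFR}}]\label{thm:KMSW}
Tandem walks of length $n$ from $(0,b)$ to $(c,0)$ that stay in $\ns^2$ are in bijection with bipolar orientations having $n+1$ edges, a left boundary of length $b+1$ and a right boundary of length $c+1$. Face steps of level $r$ correspond to inner faces of degree $r+2$.
\end{Theorem}

By Euler's formula, a walk with $k$ SE steps gives a map with $k+2$ vertices. We give the weight $z_r$ to face steps of level $r$, and the weight $1$ to SE steps. Let $q_n(a,b;c,d)$ be the total weight of tandem walks of length $n$ from $(a,b)$ to $(c,d)$ that stay in $\ns^2$. Let $e_n=q_n(0,0;0,0)$ be the weight of \emph{excursions}. The levels $r_1,r_2,\ldots$ of the face steps of a walk counted by $q_n(a,b;c,d)$ satisfy
\begin{equation}\label{balance}
\sum_i (r_i+2)=2n-(b+c-a-d),
\end{equation}
so $q_n(a,b;c,d)$ is a polynomial in the weights. Reversing time and exchanging the coordinates shows that
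\begin{equation}\label{reversal}
q_n(a,b;c,d)=q_n(d,c;b,a).
\end{equation}
For $b\ge1$, removing the first step gives
\begin{equation}\label{first}
q_{n+1}(a,b;c,d)=q_n(a+1,b-1;c,d)+\sum_{i=0}^a\sum_{j\ge0}z_{i+j}\,q_n(a-i,b+j;c,d).
\end{equation}

We write $h_r=h_r(u,v)=\sum_{i+j=r}u^iv^j$, with $h_{-1}=0$, and
\[
Z(x)=\sum_{r\ge0}z_rx^r,\qquad F(x)=xZ(x)-\frac1x .
\]
If a step $(i,j)$ is encoded by $u^{-i}v^j$, the generating function of the steps is
\[
S=S(u,v)=\frac1{uv}+\sum_{r\ge0}z_rh_r=\frac{F(u)-F(v)}{u-v}.
\]
We will use the following two results. The first is stated in~\cite{BFR} with the variable $x=1/u$.

\begin{Theorem}[{\cite[Thms.~3.2 and~3.5]{BFR}}]\label{thm:BFR}
\textup{(a)} Let $Y$ be the power series in $t$ defined by $Y=t\,YS(u,Y)$. For indeterminates $z_0,z_1,\ldots$,
\[
q_n(0,b;c,0)=[t^nu^{-c}]\ \frac{u^3}{t}\,Y\,h_b(u,Y)\Big(F'(u)-\frac1t\Big).
\]
\textup{(b)} Assume that the weights are nonnegative, that finitely many are non-zero, and that $z_r>0$ for some $r\ge1$. As $n\to\infty$ with $2n$ divisible by $\gcd\{r+2:z_r>0\}$, we have $e_n\sim\kappa\gamma^nn^{-4}$, where $\kappa>0$ and $\gamma=\min_{u>0}S(u,u)$.
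\end{Theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting tandem walks with arbitrary weights}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}

Our series in $u$ and $v$ are formal sums $\sum_{k\ge k_0}G_k$, where $G_k$ is a homogeneous Laurent polynomial of degree $k$. Subscripts $u$ and $v$ denote partial derivatives. For integers $\lambda_1\ge\lambda_2$, of any sign, the Schur function $s_\lambda=(uv)^{\lambda_2}h_{\lambda_1-\lambda_2}$ has degree $|\lambda|=\lambda_1+\lambda_2$. We call $\lambda_1-\lambda_2$ its \emph{width}. Every symmetric series has a unique expansion in Schur functions, and
\begin{equation}\label{CG}
s_\lambda s_{\lambda'}=\sum_{l=0}^{\min(\lambda_1-\lambda_2,\,\lambda'_1-\lambda'_2)}s_{(\lambda_1+\lambda_1'-l,\ \lambda_2+\lambda_2'+l)}.
\end{equation}
For a symmetric series $G$, the coefficient of $s_{(0,0)}$ in $G$ is
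\[
\langle G\rangle=[u^0v^0]\Big(1-\frac uv\Big)G=-\frac12\,[u^0v^0]\,\frac{(u-v)^2}{uv}\,G .
\]
By~\eqref{CG}, $\langle s_\lambda G\rangle$ is the coefficient of $s_{(-\lambda_2,-\lambda_1)}$ in $G$.

Besides $S$, we need a second symmetric series,
\begin{equation}\label{J}
J=uS-F(u)=vS-F(v)=\frac{u+v}{uv}+uv\sum_{r\ge1}z_rh_{r-1}.
\end{equation}
We define polynomials $P_a$ in $S$ and $J$, and then series $\Psi_{a,b}$, by
\[
P(x)=\sum_{a\ge0}P_ax^a=\frac1{1-Jx+Sx^2-x^2Z(x)},\qquad
\Psi_{a,b}=h_bP_a-h_{b-1}P_{a-1},
\]
with $P_{-1}=0$. In particular $\Psi_{0,b}=h_b$.

\subsection{Exact enumeration}

The first two results hold with indeterminate weights.

\begin{Theorem}\label{thm:CT}
For all $n,a,b,c,d\ge0$,
\[
q_n(a,b;c,d)=\big\langle (uv)^3\,S_uS_v\,\Psi_{a,b}\,\Psi_{d,c}\,S^n\big\rangle .
\]
For bipolar orientations, this simplifies into
\begin{equation}\label{bip}
q_n(0,b;c,0)=\sum_{l=0}^{\min(b,c)}\frac{(l+1)(b+c+2-l)}{(n+1)(n+2)}\,\big\langle (uv)^2s_{(b+c-l,\,l)}\,S^{n+2}\big\rangle .
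\end{equation}
\end{Theorem}

When $Z$ is rational, we thus get the constant term of a rational function for any pair of endpoints. In~\cite{BFR}, an expression of this type is given for bounded degrees and $a=0$. The case $b=c=0$ of~\eqref{bip} will be used constantly:
\begin{equation}\label{en}
\binom{n+2}2\,e_n=A_{n+2},\qquad\text{where}\quad A_N=\big\langle (uv)^2S^N\big\rangle .
\end{equation}

\begin{Theorem}\label{thm:kostka}
Let $b,c,k,n_0,n_1,\ldots$ be nonnegative integers, almost all zero, such that $\sum_r rn_r=2k-b-c$. Let $n=k+\sum_rn_r$. The number of bipolar orientations with boundary lengths $b+1$ and $c+1$, and with $n_r$ inner faces of degree $r+2$ for each $r$, is
\[
\frac{n!}{(k+2)!\,\prod_rn_r!}\sum_{l=0}^{\min(b,c)}(l+1)(b+c+2-l)\,K_{(k-l,\ k-b-c+l),\,\nu},
\]
where the Kostka number $K_{\lambda,\nu}$ is the coefficient of $s_\lambda$ in $\prod_rh_r^{n_r}$.
\end{Theorem}

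For triangulations of a digon, the Kostka number in~\eqref{digon} is a Catalan number and we recover~\eqref{tutte}. For quadrangulations with $k=0,\ldots,4$ inner faces we find $1,0,1,2,14$, in agreement with the recurrence relation given in~\cite{BFR}.

From now on the weights are nonnegative real numbers. Let
\[
\mathbf Q=\sum_{n,a,b,c,d}q_n(a,b;c,d)\,t^nx_1^ax_2^bx_3^cx_4^d,\qquad
\mathbf B=\sum_{n,b,c}q_n(0,b;c,0)\,t^nx_2^bx_3^c .
\]
The series $\mathbf B$ counts bipolar orientations by edges and boundary lengths.

\begin{Theorem}\label{thm:DF}
The following statements are equivalent:
\textup{(i)} $Z$ is algebraic;
\textup{(ii)} $\mathbf Q$ is D-finite;
\textup{(iii)} $\mathbf B$ is D-finite.
They imply that $\sum_nq_n(a,b;c,d)t^n$ is D-finite for all $a,b,c,d$. For orientations with inner face degrees in a set $\Omega\subset\{2,3,\ldots\}$, they hold if and only if $\Omega$ is eventually periodic.
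\end{Theorem}

\subsection{Asymptotic number of walks with prescribed endpoints}

In all asymptotic statements, we assume that $z_r>0$ for some $r\ge1$ and that $Z$ has a positive radius of convergence. This only excludes degenerate cases: since $e_{r+2}\ge z_r^2$, a zero radius leads to super-exponential growth. Let
\[
\iota=\gcd\{r+2:z_r>0\}.
\]
We say that $n\in\zs$ is \emph{admissible} for $(a,b;c,d)$ if $2n\equiv b+c-a-d \pmod\iota$. By~\eqref{balance}, other lengths carry no weight. Define
\[
\psi(u)=\sum_r\binom{r+1}2z_ru^{r+2},\qquad \rho=\sup\{u>0:\psi(u)\le1\},\qquad \gamma=S(\rho,\rho).
\]
Then $\psi(\rho)\le1$, and so $\gamma<\infty$. The derivative of $S(u,u)$ is $2u^{-3}(\psi(u)-1)$, hence $\gamma=\min_{u>0}S(u,u)$. The numbers
\[
w=\frac1{\gamma\rho^2},\qquad w_r=\frac{z_r\rho^r}\gamma
\]
define a random tandem walk, in which the SE step has probability $w$ and each face step of level $r$ has probability $w_r$. Its drift is $(m,-m)$, where
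\[
m=w-\sum_r\binom{r+1}2w_r=w\,(1-\psi(\rho))\ge0 .
\]
The weights are \emph{critical} if $m=0$, and \emph{subcritical} otherwise. The steps have finite variance if and only if
\[
\sigma^2=\sum_r\binom{r+2}3w_r
\]
is finite. Finally, we define numbers $H(a,b)$ by
\begin{equation}\label{H}
\sum_{a,b\ge0}H(a,b)\,x^ay^b=\frac{1-xy}{(1-\rho y)^3\,\big(1-J(\rho,\rho)\,x+\gamma x^2-x^2Z(x)\big)} .
\end{equation}
In particular $H(0,b)=\binom{b+2}2\rho^b$. For finitely many weights, $H$ is, up to normalization and a factor $\rho^{b-a}$, the harmonic function of~\cite[Prop.~8.2]{BFR}.

\begin{Theorem}\label{thm:main}
Let $a,b,c,d\ge0$. Then $H(a,b)>0$, and the following hold.
\begin{enumerate}
\item[(i)] We have $q_n(a,b;c,d)^{1/n}\to\gamma$ as $n\to\infty$ along admissible values.
\item[(ii)] For any fixed admissible $j$, as $n\to\infty$ with $\iota\mid 2n$,
\[
\frac{q_{n+j}(a,b;c,d)}{e_n}\longrightarrow\gamma^j\,H(a,b)\,H(d,c).
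\]
\item[(iii)] As $n\to\infty$ along admissible values,
\[
\frac{n^4}{\gamma^n}\,q_n(a,b;c,d)\longrightarrow
\begin{cases}
\dfrac{\iota\,H(a,b)H(d,c)}{\sqrt3\,\pi\,w^2\sigma^4}&\text{if $m=0$ and $\sigma<\infty$},\\[3mm]
0&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{Theorem}

Hence $q_n(a,b;c,d)$ is equivalent to $\kappa\tilde\gamma^nn^{-4}$, for some positive $\kappa$ and $\tilde\gamma$, if and only if the weights are critical with finite variance. This is always so when the degrees are restricted to a set $\Omega$, finite or not, because $\rho$ is then smaller than the radius of~$Z$. For finite $\Omega$, we recover the constant of~\cite[Cor.~3.6]{BFR}.

\subsection{Heavy tails}

By Theorem~\ref{thm:main}(ii), it is enough to describe $e_n$. In the next two theorems, $n\to\infty$ with $\iota\mid2n$. We write
\[
\mu(x)=\sum_{r\le x}\binom{r+2}3w_r .
\]
When $\mu$ is regularly varying with index in $[0,1]$, we choose $B_n\to\infty$ such that $B_n^2\sim n\mu(B_n)$.

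\begin{Theorem}[\sc Stable phase]\label{thm:stable}
Assume that $m=0$, that $\sigma=\infty$, and that $\mu$ is regularly varying with index $2-\alpha$, where $1<\alpha\le2$. Then
\[
e_n\sim\frac{\iota\,C_\alpha}{w^2}\,\frac{\gamma^n}{n^2B_n^4}=\gamma^nn^{-2-4/\alpha+o(1)},
\qquad
C_\alpha=\frac1{4\pi^2}\int_{\rs^2}(\xi_1-\xi_2)^2\,\ee^{\Theta_\alpha(\xi)}\,\dd\xi,
\]
where
\[
\Theta_\alpha(\xi)=\frac{6\,\Gamma(3-\alpha)}{\alpha(\alpha-1)}\int_0^1\big(-\ii(\tau\xi_1+(1-\tau)\xi_2)\big)^\alpha\,\dd\tau .
\]
The constant $C_\alpha$ is positive, and $C_2=1/(\sqrt3\,\pi)$.
\end{Theorem}

We say that the weights are \emph{regularly varying with exponent $\beta$} if $w_r=\varphi(r)$ for all large $r$ such that $\iota\mid r+2$, where the function $\varphi$ is regularly varying with index $-\beta$. Since $\psi(\rho)$ is finite, necessarily $\beta\ge3$. If $m=0$ and $\beta>3$, then Theorem~\ref{thm:main}(iii) or Theorem~\ref{thm:stable} applies, with $\alpha=\min(\beta-2,2)$. The next theorem covers all remaining cases. Let
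\[
M(x)=m+\sum_{r>x}\binom{r+1}2w_r,\qquad L_n=\min\{x\in\ns: x\ge nM(x)\}.
\]
Note that $L_n\sim mn$ if $m>0$.

\begin{Theorem}[\sc Condensed phase]\label{thm:cond}
Assume that the weights are regularly varying with exponent $\beta$, and that $m>0$ or $\beta=3$. Then
\[
e_n\sim\frac{\gamma^n\,\varphi(L_n)^2}{\iota\,w^2}.
\]
Moreover, draw a bipolar orientation with outer degree $2$ and $n+1$ edges with probability proportional to its weight. Its three largest inner face degrees, divided by $L_n$, converge in probability to $1$, $1$ and $0$.
\end{Theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constant term expressions}\label{sec:exact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Bipolar orientations}

The Lagrange inversion formula gives $[t^N]Y^j=\frac jN[v^{-j}]S^N$. By Theorem~\ref{thm:BFR}(a), with the notation $i=b+c+3-j$,
\[
q_n(0,b;c,0)=\sum_{j=1}^{b+1}j\,[u^{-i-1}v^{-j}]\left(\frac{F'(u)S^{n+1}}{n+1}-\frac{S^{n+2}}{n+2}\right).
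\]
Since $F'(u)=\partial_u\big((u-v)S\big)=S+(u-v)S_u$, the series in parentheses is a derivative:
\[
\frac{F'(u)S^{n+1}}{n+1}-\frac{S^{n+2}}{n+2}=\frac{\partial_u\big((u-v)S^{n+2}\big)}{(n+1)(n+2)} .
\]
Therefore
\begin{equation}\label{sumij}
q_n(0,b;c,0)=\frac1{(n+1)(n+2)}\sum_{j=1}^{b+1}ij\,[u^{-i}v^{-j}]\,(v-u)S^{n+2}.
\end{equation}
The summand is antisymmetric in $i$ and $j$, so the terms with $c+2\le j\le b+1$ cancel out. For $i>j$ and $G$ symmetric, we have
\[
[u^{-i}v^{-j}](v-u)G=-\tfrac12[u^0v^0](u-v)(u^iv^j-u^jv^i)G=\big\langle(uv)^2s_{(i-2,\,j-1)}G\big\rangle .
\]
Writing $j=l+1$ gives~\eqref{bip}.

\begin{proof}[Proof of Theorem~\ref{thm:kostka}]
The coefficient of $\prod_rz_r^{n_r}$ in $(uv)^2S^{n+2}$ is
\[
\frac{(n+2)!}{(k+2)!\,\prod_rn_r!}\,(uv)^{-k}\prod_rh_r^{n_r}.
\]
We insert it in~\eqref{bip}, and note that $(uv)^{-k}s_{(b+c-l,l)}=s_{(b+c-l-k,\,l-k)}$. We conclude with Theorem~\ref{thm:KMSW}.
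\end{proof}

\subsection{Integration by parts}

Let $\cL(G)=\langle(uv)^3S_uS_vG\rangle$. Let $D$ be the linear operator on symmetric Laurent polynomials defined by $Ds_\lambda=(\lambda_1+2)(\lambda_2+1)s_\lambda$.

\begin{Lemma}\label{lem:IBP}
For a symmetric Laurent polynomial $f$ and $n,k\ge0$,
\[
\cL(fS^nJ^k)=\sum_{i=0}^k\frac{(-1)^i\,k!\,n!}{(k-i)!\,(n+2+i)!}\,\big\langle(uv)^2h_i\,(Df)\,S^{n+2+i}J^{k-i}\big\rangle .
\]
\end{Lemma}

\begin{proof}
Write $\Res=[u^{-1}v^{-1}]$. This operator vanishes on derivatives, and $\langle(uv)^2G\rangle=-\frac12\Res\big((u-v)^2G\big)$. Let $g=uv(u-v)f$. By considering $f=s_\lambda$, we see that $g_{uv}=(u-v)Df$. Introduce the derivations
\[
X_j=u^jg_u\,\partial_v-v^jg_v\,\partial_u .
\]
By~\eqref{J} we have $J_u=vS_u$ and $J_v=uS_v$, so that $X_jJ=X_{j+1}S$. For $G$ symmetric, an integration by parts gives
\[
\Res(X_jG)=-\Res\big((u^j-v^j)g_{uv}G\big)=2\big\langle(uv)^2h_{j-1}(Df)\,G\big\rangle .
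\]
Take $G=S^{N+1}J^k$. The numbers $T_j(N,k)=\Res(S^NJ^k\,X_jS)$ then satisfy
\begin{equation}\label{Trec}
(N+1)\,T_j(N,k)+k\,T_{j+1}(N+1,k-1)=2\big\langle(uv)^2h_{j-1}(Df)\,S^{N+1}J^k\big\rangle .
\end{equation}
Now take $G=S^{n+1}J^k/(n+1)$. Then $G_uJ_v-G_vJ_u=(u-v)S_uS_vS^nJ^k$. Integrating by parts once more,
\[
\cL(fS^nJ^k)=-\tfrac12\Res\big(g\,(G_uJ_v-G_vJ_u)\big)=\tfrac12\Res\big(G\,X_0J\big)=\frac{T_1(n+1,k)}{2(n+1)} .
\]
The lemma follows by iterating~\eqref{Trec}.
\end{proof}

By~\eqref{CG},
\begin{equation}\label{Dhh}
D(h_bh_c)=\sum_{l=0}^{\min(b,c)}(l+1)(b+c+2-l)\,s_{(b+c-l,\,l)} .
\end{equation}
Thus the case $k=0$ of the lemma transforms~\eqref{bip} into
\begin{equation}\label{base}
q_n(0,b;c,0)=\cL(h_bh_cS^n).
\end{equation}

\subsection{Arbitrary endpoints}

The series $\Psi_{a,b}$ only has terms of degree at least $b-a$. Hence the infinite sum in the next lemma is well defined, and $\cL$ may be applied to it term by term.

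\begin{Lemma}\label{lem:eigen}
For $a\ge0$ and $b\ge1$,
\[
S\,\Psi_{a,b}=\Psi_{a+1,b-1}+\sum_{i=0}^a\sum_{j\ge0}z_{i+j}\Psi_{a-i,b+j}.
\]
\end{Lemma}

\begin{proof}
For $b\ge0$ we have $(u-v)\Psi_{a,b}=\phi_{a,b}(u)-\phi_{a,b}(v)$, where
\[
\phi_{a,b}(y)=[x^a]\,y^b(y-x)P(x).
\]
So it suffices to prove the identity for $\phi_{a,b}(y)$, with $y\in\{u,v\}$. The right-hand side minus the left-hand side is then $[x^a]\,y^b\,(S(x,y)-S)(y-x)P(x)$. By~\eqref{J},
\[
(y-x)\big(S(x,y)-S\big)=F(y)-F(x)-(y-x)S=xS-F(x)-J=\frac1{xP(x)} .
\]
The difference is thus $[x^a]\,y^b/x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CT}]
Fix $(c,d)$ and a symmetric series $G$. Suppose that
\[
q_n(a,b;c,d)=\cL(\Psi_{a,b}\,G\,S^n)
\]
holds for $a=0$ and all $n,b$. Then it holds for all $a$, by induction: indeed~\eqref{first} expresses the values at abscissa $a+1$ in terms of those at smaller abscissas, and by Lemma~\ref{lem:eigen} the right-hand side obeys the same relation.

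By~\eqref{base}, this applies to $d=0$ and $G=h_c$, and gives $q_n(a,b;c,0)=\cL(\Psi_{a,b}h_cS^n)$. By~\eqref{reversal}, we obtain $q_n(0,b;c,d)=\cL(h_b\Psi_{d,c}S^n)$. A second application, with $G=\Psi_{d,c}$, completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{D-finiteness}\label{sec:DF}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove here Theorem~\ref{thm:DF}. Recall from Lipshitz~\cite{Li88,Li89} that algebraic power series are D-finite, and that D-finiteness is preserved by sums, products, Hadamard products, and well-defined specializations of variables. This has the following consequence.

\smallskip
\noindent($*$) \emph{If $\sum_{\mathbf i}f(\mathbf i)\mathbf x^{\mathbf i}$ is D-finite and $\omega:\ns^k\to\ns^l$ is an affine map with coefficients in $\ns$, then $\sum_{\mathbf j}f(\omega(\mathbf j))\mathbf y^{\mathbf j}$ is D-finite.}
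\smallskip

\noindent To see this, divide the first series by $\prod_i(1-y_i)$, take the Hadamard product with the rational series $\sum_{\mathbf j}\mathbf x^{\omega(\mathbf j)}\mathbf y^{\mathbf j}$, and set all $x_i$ to $1$.

\subsection{Sufficiency}

Assume that $Z$ is algebraic. Then so is
\[
\Psi(x,y)=\sum_{a,b}\Psi_{a,b}\,x^ay^b=\frac{(1-xy)P(x)}{(1-uy)(1-vy)} .
\]
The series
\[
\frac{u(v-u)\,(uv)^3S_uS_v}{1-uvtS}\ \Psi(uvx_1,x_2)\,\Psi(uvx_4,x_3)
\]
is an algebraic \emph{power} series in its seven variables. By Theorem~\ref{thm:CT}, its coefficient of $(uv)^{n+a+d+1}t^nx_1^ax_2^bx_3^cx_4^d$ is $q_n(a,b;c,d)$. By~($*$), the series $\mathbf Q$ is D-finite. Again by~($*$), the D-finiteness of $\mathbf Q$ implies that of $\mathbf B$ and of each series $\sum_nq_n(a,b;c,d)t^n$.

\subsection{Necessity}

Assume that $\mathbf B$ is D-finite. Let $\tS=uvS$, a power series with constant term $1$. By~\eqref{sumij},
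\[
q_n(0,b+1;c,0)-q_n(0,b;c+1,0)=\frac{(b+2)(c+2)}{(n+1)(n+2)}\,[u^{n-c}v^{n-b}]\,(v-u)\tS^{\,n+2}.
\]
We remove the rational factor by a Hadamard product, and apply~($*$) with $n=i+j+k$, $b=i+k$ and $c=j+k$. This shows that
\[
T(x,y,t)=\sum_{i,j,k\ge0}x^iy^jt^k\,[u^iv^j]\,(v-u)\tS^{\,i+j+k+2}
\]
is D-finite.

Let $\phi(s)=\tS(xs,ys)$, and let $\Lambda\in\rs[[x,y]]$ be the unique solution of $\Lambda=\phi(\Lambda)$. One form of Lagrange inversion reads $\sum_p[s^p]G(s)\phi(s)^p=G(\Lambda)/(1-\phi'(\Lambda))$. We apply it to $G(s)=(y-x)s\,\phi(s)^{k+2}$ and sum over $k$:
\[
T(x,y,t)=\frac{(y-x)\Lambda^3}{1-\phi'(\Lambda)}\cdot\frac1{1-t\Lambda} .
\]
This is a rational function of $t$, with a pole at $1/\Lambda$. Let $R(x,y,t)\neq0$ be the leading coefficient of a linear differential equation in $t$, with polynomial coefficients, satisfied by~$T$. The pole of highest order must cancel, hence $R(x,y,1/\Lambda)=0$.

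Now substitute $x=u/\tS(u,v)$ and $y=v/\tS(u,v)$. Then $\Lambda$ becomes $\tS(u,v)$, so that $R(u/\tS,v/\tS,1/\tS)=0$. This equation is non-trivial, because distinct monomials of $R$ yield distinct monomials in $u$, $v$ and $\tS$. Thus $\tS$ is algebraic, and so is $uZ(u)=\tS_v(u,0)$.

Finally, Szeg\H o's theorem~\cite{Szego} states that a power series whose coefficients take finitely many values either has eventually periodic coefficients, or has the unit circle as a natural boundary. So $\sum_{s\in\Omega}x^{s-2}$ is algebraic exactly when $\Omega$ is eventually periodic. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ratio limit theorem}\label{sec:ratio}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove parts (i) and (ii) of Theorem~\ref{thm:main}. We write $G\preceq G'$ if $G'-G$ has nonnegative coefficients in the Schur basis. By~\eqref{CG}, a product of nonnegative series is nonnegative. For $G\succeq0$ we write $\|G\|=G(\rho,\rho)$, so that $0\le\langle G\rangle\le\|G\|$. Note that $S\succeq0$ and $\|S\|=\gamma$. Since $h_1S-J=\sum_rz_rh_{r+1}$, we also have
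\begin{equation}\label{JS}
0\preceq J\preceq h_1S .
\end{equation}
Congruences are modulo $\iota$. The letter $N$ denotes an integer with $2N\equiv4$.

\subsection{Three lemmas}

\begin{Lemma}\label{lem:growth}
We have $A_N^{1/N}\to\gamma$.
\end{Lemma}

\begin{proof}
First, $A_N\le\rho^4\gamma^N$. For the lower bound, replace $z_r$ by $0$ for $r>p$, and let $S_p$ be the resulting step series. For large $p$ this does not change $\iota$. By Theorem~\ref{thm:BFR}(b) and~\eqref{en}, we get $\liminf A_N^{1/N}\ge\gamma_p:=\min_{u>0}S_p(u,u)$. Let $\gamma'=\sup_p\gamma_p$. The sets $\{u>0:S_p(u,u)\le\gamma'\}$ are non-empty, compact for large $p$, and decreasing. At a common point we have $S(u,u)\le\gamma'$. Hence $\gamma'\ge\gamma$.
\end{proof}

\begin{Lemma}\label{lem:contain}
Fix $\lambda$ and $k\ge0$. For every large $p$ such that $|\lambda|-k+2p\equiv0$, there is $\eta>0$ such that $\eta\,s_\lambda J^k\preceq S^p$.
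\end{Lemma}

\begin{proof}
By~\eqref{JS}, $s_\lambda J^k\preceq s_\lambda h_1^kS^k$, and $s_\lambda h_1^k$ is a finite sum of Schur functions of degree $|\lambda|+k$. So we may assume that $k=0$.

Fix $r\ge1$ with $z_r>0$. For large $p$ we can write $|\lambda|+2p=\sum_{i=1}^f(r_i+2)$, where all $z_{r_i}$ are positive, the $r_i$ are bounded, and all but a bounded number of them equal $r$. Then $f\le2p/3+O(1)\le p$. Thus $S^p$ dominates a positive multiple of $(uv)^{f-p}h_{r_1}\cdots h_{r_f}$, which is homogeneous of degree $|\lambda|$.

We have $h_r^2\succeq(uv)^r+(uv)^{r-1}h_2$. By~\eqref{CG}, each factor $h_r^2$ allows us to keep the width of a constituent, or to change it by $\pm2$ within $\ns$. The number of such factors tends to infinity, the remaining factors are bounded, and the width has the parity of the degree. Hence the width of $s_\lambda$ is reached for large $p$.
\end{proof}

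The next lemma adapts the classical argument behind strong ratio limit theorems for unconstrained random walks, which goes back to Chung and Erd\H os~\cite{CE}.

\begin{Lemma}\label{lem:ratio}
Fix $\lambda$, $k\ge0$ and $j\in\zs$ with $|\lambda|-k\equiv2j$. As $N\to\infty$,
\[
\big\langle(uv)^2s_\lambda J^kS^{N+j}\big\rangle\sim\|s_\lambda J^k\|\,\gamma^jA_N .
\]
\end{Lemma}

\begin{proof}
Suppose that $S^p=\eta G+G'$, with $p\ge1$, $\eta>0$, $G,G'\succeq0$ and $G\ne0$. We claim that
\begin{equation}\label{claim}
\big\langle(uv)^2G\,S^{N-p}\big\rangle\sim\|G\|\,\gamma^{-p}A_N .
\end{equation}
Write $N=p\ell+p'$ with $0\le p'<p$, and let $\theta=\eta\|G\|\gamma^{-p}\in(0,1]$. Set
\[
c_i=\binom\ell i\big\langle(uv)^2S^{p'}(\eta G)^i(G')^{\ell-i}\big\rangle,
\qquad\text{so that}\qquad
0\le c_i\le\rho^4\gamma^N\binom\ell i\theta^i(1-\theta)^{\ell-i}.
\]
By the binomial theorem,
\[
A_N=\sum_ic_i,\qquad \eta\,\big\langle(uv)^2G\,S^{N-p}\big\rangle=\sum_i\frac i\ell\,c_i .
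\]
For $\eps>0$, Hoeffding's inequality bounds the sum of the $c_i$ such that $|i/\ell-\theta|>\eps$ by $2\rho^4\gamma^N\ee^{-2\eps^2\ell}$. This is $o(A_N)$ by Lemma~\ref{lem:growth}. The ratio of the two sums thus tends to $\theta$, which proves~\eqref{claim}.

Now take $p\equiv-j$ large. By Lemma~\ref{lem:contain}, we can apply~\eqref{claim} to $G=s_\lambda J^k$ with exponent $p$, and to $G=1$ with exponent $p+j$. Doing so at the index $N+j+p$ gives
\[
\big\langle(uv)^2s_\lambda J^kS^{N+j}\big\rangle\sim\|s_\lambda J^k\|\,\gamma^{-p}A_{N+j+p},\qquad A_N\sim\gamma^{-p-j}A_{N+j+p},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (ii)}

By definition, $P_a$ is a linear combination of monomials $J^kS^l$ with $k+2l\equiv a$. Hence, for $j$ admissible, $\Psi_{a,b}\Psi_{d,c}$ is a finite linear combination of terms $h_{b'}h_{c'}J^kS^l$ with $b'+c'-k-2l\equiv2j$.

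We expand $\cL(h_{b'}h_{c'}J^kS^{n+j+l})$ by Lemma~\ref{lem:IBP}. Lemma~\ref{lem:ratio} applies to each term of the expansion, with $N=n+2$, and shows that the term of index $i$ is $O(n^{-2-i}A_{n+2})$. Only $i=0$ matters, and by~\eqref{en},
\[
\frac{\cL(h_{b'}h_{c'}J^kS^{n+j+l})}{e_n}\longrightarrow\frac12\,\|D(h_{b'}h_{c'})\|\;J(\rho,\rho)^k\,\gamma^{j+l}.
\]
By~\eqref{Dhh},
\[
\|D(h_bh_c)\|=\rho^{b+c}\sum_{l=0}^{\min(b,c)}(l+1)(b+c+2-l)(b+c+1-2l)=2\binom{b+2}2\binom{c+2}2\rho^{b+c}.
\]
Indeed the sum telescopes: its terms are the increments of $\frac12l(l+1)(b+c+2-l)(b+c+3-l)$.

By Theorem~\ref{thm:CT}, the limit of $\gamma^{-j}q_{n+j}(a,b;c,d)/e_n$ is therefore obtained from $\Psi_{a,b}\Psi_{d,c}$ by replacing each $h_i$ by $\binom{i+2}2\rho^i$, and $(S,J)$ by $(\gamma,J(\rho,\rho))$. In view of~\eqref{H}, it equals $H(a,b)H(d,c)$. This proves (ii).

Take $r\ge1$ with $z_r>0$. Starting with $a$ steps $(-1,r-1)$, we see that
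\[
q_{n+a}(a,b;c,0)\ge z_r^a\,q_n(0,b+a(r-1);c,0).
\]
We choose $c=a+b$, so that admissible lengths exist. Then (ii) gives $\gamma^aH(a,b)\ge z_r^aH(0,b+a(r-1))>0$. Part (i) now follows from (ii), \eqref{en} and Lemma~\ref{lem:growth}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic enumeration of excursions}\label{sec:asympt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\iota\mid2n$ and $N=n+2$. The normalized series
\[
\hS=\frac{S(\rho u,\rho v)}\gamma=\frac w{uv}+\sum_rw_rh_r
\]
is the probability generating function of a pair $(U,V)$ with mean $(-m,-m)$. Let $(U_n,V_n)$ be the sum of $n$ independent copies of this pair. For $G\succeq0$, the notation $\|G\|$ now stands for $G(1,1)$. Identity~\eqref{en} becomes
\begin{equation}\label{ehat}
e_n=\frac{\gamma^n}{w^2}\,\binom N2^{-1}\hA_N,\qquad \hA_N=\big\langle(uv)^2\hS^N\big\rangle .
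\end{equation}
We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions~\cite[Ch.~1]{BGT}. The letters $c$ and $C$ denote positive constants.

\subsection{Fourier estimates}

With $u=\ee^{\ii\theta_1}$ and $v=\ee^{\ii\theta_2}$, we have for $G\succeq0$ with $\|G\|<\infty$,
\begin{equation}\label{weyl}
\langle G\rangle=\frac1{8\pi^2}\int_{[-\pi,\pi]^2}|u-v|^2\,G\,\dd\theta .
\end{equation}
Let $I_k\le1$ be the value of the right-hand side when $G$ is replaced by $|\hS|^k$. Then
\begin{equation}\label{Ik}
\langle G\,\hS^k\rangle\le\|G\|\,I_k .
\end{equation}
We write $\hS(\theta)$ for $\hS(u,v)$, and $|\theta|=\max(|\theta_1|,|\theta_2|)$.

The equality $|\hS(\theta)|=1$ forces all monomials of $\hS$ to be equal, that is, $u=v$ and $u^\iota=1$. Multiplying $u$ and $v$ by the same $\iota$th root of unity changes neither $|\hS|$ nor $(uv)^2\hS^N$. Hence, up to exponentially small errors, the integrals giving $\hA_N$ and $I_k$ are $\iota$ times their restrictions to $|\theta|\le\theta_0$, for any small $\theta_0>0$.

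\begin{Lemma}\label{lem:decay}
We have $|\hS(\theta)|\le\exp\big(-c\,|\theta|^2\mu(1/|\theta|)\big)$ for $\theta\neq0$.
\end{Lemma}

\begin{proof}
Expand $1-|\hS|^2$ as a sum over pairs of steps, and keep the pairs made of a SE step and a face step:
\[
1-|\hS|^2\ge2w\sum_{1\le r\le1/|\theta|}w_r\sum_{i=0}^r(1-\cos x_{r,i}),\qquad x_{r,i}=(i+1)\theta_1+(r-i+1)\theta_2 .
\]
Here $|x_{r,i}|\le3$, so that $1-\cos x_{r,i}\ge c\,x_{r,i}^2$. Moreover,
\[
\sum_{i=0}^rx_{r,i}^2=(r+1)(r+2)\left(\frac{r+2}4(\theta_1+\theta_2)^2+\frac r{12}(\theta_1-\theta_2)^2\right)\ge\binom{r+2}3|\theta|^2 .
\]
The lemma follows.
\end{proof}

Suppose that $\mu$ is regularly varying with index in $[0,1]$. For $\theta_0$ small and $k$ large, Potter's bounds give $\mu(B_k/|\xi|)\ge\frac12\mu(B_k)|\xi|^{-3/2}$ when $1\le|\xi|\le\theta_0B_k$. In this range, the lemma yields
\begin{equation}\label{dom}
|\hS(\xi/B_k)|^k\le\ee^{-c|\xi|^{1/2}},\qquad\text{and hence}\qquad I_k=O(B_k^{-4}).
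\end{equation}

\subsection{The exponent 4: proof of Theorem~\ref{thm:main}(iii)}

By part (ii) and~\eqref{ehat}, we only have to find the limit of $N^2\hA_N$. Setting $\theta=\xi/\sqrt N$ gives
\[
N^2\hA_N=\frac\iota{8\pi^2}\int_{|\xi|\le\theta_0\sqrt N}N|u-v|^2\,(uv)^2\,\hS(\xi/\sqrt N)^N\,\dd\xi+o(1).
\]
By Lemma~\ref{lem:decay}, the integrand is dominated by $C|\xi|^2\ee^{-c|\xi|^2}$. If $\sigma=\infty$, the same lemma shows that it tends to $0$ pointwise, and the limit is $0$.

If $\sigma<\infty$, then
\[
\hS(\xi/\sqrt N)^N=\ee^{-\ii m\sqrt N(\xi_1+\xi_2)}\big(\ee^{-Q(\xi)}+o(1)\big),
\]
where $2Q$ is the covariance form of $(U,V)$, which is positive definite. For $m>0$, the limit is again $0$, by the Riemann--Lebesgue lemma. For $m=0$, we have $w=\sum_rw_r\sum_{i=0}^ri$. As in~\cite[Lem.~8.1]{BFR}, this gives $\mathbb E(U^2)=\mathbb E(V^2)=2\sigma^2$ and $\mathbb E(UV)=\sigma^2$. Thus $Q(\xi)=\sigma^2(\xi_1^2+\xi_1\xi_2+\xi_2^2)$, and
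\begin{equation}\label{gauss}
\int_{\rs^2}(\xi_1-\xi_2)^2\,\ee^{-Q(\xi)}\,\dd\xi=\frac{4\pi}{\sqrt3\,\sigma^4}.
\end{equation}
Hence $N^2\hA_N\to\iota/(2\sqrt3\,\pi\sigma^4)$, and~\eqref{ehat} gives the announced constant. \qed

\subsection{The stable phase: proof of Theorem~\ref{thm:stable}}

We first show that $\hS(\xi/B_N)^N\to\ee^{\Theta_\alpha(\xi)}$ for fixed $\xi$. Let $\chi(x)=\ee^{\ii x}-1-\ii x$, so that $|\chi(x)|\le2\min(|x|,x^2)$. Write $B=B_N$. Since $m=0$,
\[
N\big(\hS(\xi/B)-1\big)=Nw\,\chi\Big(-\frac{\xi_1+\xi_2}B\Big)+\frac{N\mu(B)}{B^2}\int f_N\,\dd\mu_N,
\]
where $\mu_N$ is the measure with distribution function $\mu(Bx)/\mu(B)$, and for $r\ge1$,
\[
f_N(r/B)=B^2\binom{r+2}3^{-1}\sum_{i=0}^r\chi\Big(\frac{i\xi_1+(r-i)\xi_2}B\Big).
\]
The first term is $O(1/\mu(B))$, and tends to $0$ because $\sigma=\infty$.

We have $|f_N(x)|\le C\min(1,1/x)$. Let $\ell_\tau=\tau\xi_1+(1-\tau)\xi_2$. When $r\to\infty$ and $r/B\to x\ge0$, a Riemann sum shows that
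\[
f_N(r/B)\to f(x)=6\int_0^1x^{-2}\chi(x\ell_\tau)\,\dd\tau,
\]
where $f$ is extended continuously at $0$. Bounded values of $r$ have vanishing $\mu_N$-mass. The measures $\mu_N$ converge vaguely on $[0,\infty)$, to $\dd(x^{2-\alpha})$ if $\alpha<2$ and to the Dirac mass at $0$ if $\alpha=2$. Since $\alpha>1$, Potter's bounds show that $\int_{x>x_0}x^{-1}\dd\mu_N$ tends to $0$ as $x_0\to\infty$, uniformly in large $N$. So we can pass to the limit. For $\alpha=2$ we find $f(0)=-3\int_0^1\ell_\tau^2\,\dd\tau=\Theta_2(\xi)$. For $\alpha<2$ we find $\Theta_\alpha(\xi)$ as well, because
\[
\int_0^\infty\chi(x\ell)\,x^{-1-\alpha}\,\dd x=\Gamma(-\alpha)(-\ii\ell)^\alpha,\qquad(2-\alpha)\Gamma(-\alpha)=\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)} .
\]
By~\eqref{dom} and dominated convergence, $B_N^4\hA_N\to\iota C_\alpha/2$. The value of $C_2$ is given by~\eqref{gauss}.

It remains to prove that $C_\alpha>0$. For $(\xi_0,\mathbf x)\in\rs\times\rs^3$, let $|\mathbf x|$ be the Euclidean norm of $\mathbf x$, and define
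\[
\Xi(\xi_0,\mathbf x)=\Theta_\alpha(\xi_0+|\mathbf x|,\,\xi_0-|\mathbf x|).
\]
Passing to polar coordinates in $\mathbf x$ shows that $C_\alpha$ is a positive multiple of $\int_{\rs^4}\ee^\Xi$. If $\omega$ is uniform on the unit sphere of $\rs^3$, then $\mathbf x\cdot\omega$ is uniform on $[-|\mathbf x|,|\mathbf x|]$. Hence
\[
\Xi(\xi_0,\mathbf x)=c\int\big(-\ii(\xi_0+\mathbf x\cdot\omega)\big)^\alpha\,\dd\omega .
\]
For every $c>0$, the function $\ell\mapsto\exp(c(-\ii\ell)^\alpha)$ is the characteristic function of a stable law on $\rs$. Thus $\ee^{\Xi/2}$, a continuous limit of products of characteristic functions, is a characteristic function on $\rs^4$. It is bounded by $\exp(-c(|\xi_0|+|\mathbf x|)^\alpha)$ with $\alpha>1$, so the corresponding law has a real analytic density $p$. This density is positive almost everywhere. By Fourier inversion,
\[
\int_{\rs^4}\ee^\Xi=(2\pi)^4\int_{\rs^4}p(y)\,p(-y)\,\dd y>0 .
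\]
(This is a case of the classical positivity of stable densities~\cite{Taylor}.) \qed

\subsection{The condensed phase: proof of Theorem~\ref{thm:cond}}

As in proofs of local large deviation estimates for one-dimensional walks~\cite{Berger,CD}, we truncate the steps, apply an exponential inequality to one half of them, and use the other half to gain a local factor.

Write $L=L_n$ and $\eps_n=n\mu(L)/L^2$. The function $M$ is slowly varying: it tends to $m$ if $m>0$, and Karamata's theorem applies if $\beta=3$. Hence $L\to\infty$ and $nM(L)\sim L$. We claim that for every $\delta>0$,
\begin{equation}\label{small}
\eps_n\to0,\qquad n\sum_{r>\delta L}(r+1)w_r\to0 .
\end{equation}
If $m>0$, this follows from $L\sim mn$ and $\sum_rr^2w_r<\infty$. If $\beta=3$, both quantities are of order $nL^2\varphi(L)\sim L^3\varphi(L)/M(L)$, which tends to $0$ by Karamata's theorem.

Fix a small $\delta>0$. We call a face step \emph{large} if its level exceeds $\delta L$, and split $\hS=S_\le+S_>$, where $S_>=\sum_{r>\delta L}w_rh_r$. By~\eqref{small}, we have $n\|S_>\|\to0$. If a large step is replaced by $(0,0)$, each of $U$ and $V$ has mean $-M(\delta L)$ and second moment $O(\mu(L))$. By Chebyshev's inequality and~\eqref{small},
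\begin{equation}\label{LLN}
(U_n,V_n)/L\to(-1,-1)\quad\text{in probability.}
\end{equation}
For $G\succeq0$, let $G^+$ be the part of its Schur expansion formed by the $s_\lambda$ with $\lambda_1\ge-1$.

\begin{Lemma}\label{lem:bennett}
Uniformly for $n/3\le k\le n$, we have $\|(S_\le^k)^+\|=O\big(\eps_n^{1/(8\delta)}\big)$.
\end{Lemma}

\begin{proof}
The monomials of $s_\lambda$ are the $u^{\lambda_2+i}v^{\lambda_1-i}$ for $0\le i\le\lambda_1-\lambda_2$. At least a quarter of them have $4i\le\lambda_1-\lambda_2$. For these, $3(\lambda_1-i)-(\lambda_2+i)\ge2\lambda_1$. Hence
\[
\|(S_\le^k)^+\|\le4\,\PP\big(3V_k-U_k\ge-2,\text{ and none of the $k$ steps is large}\big).
\]
Consider $k$ independent copies of $3V-U$, replaced by $0$ for large steps, and then centred. For large $n$ they are at most $y=4\delta L$, and their total variance is at most $W=C\eps_nL^2$. On the above event, their sum is at least $2kM(\delta L)-2$, which exceeds $x=L/2$. By Bennett's inequality~\cite{Bennett}, this has probability at most $(\ee W/(xy))^{x/y}$.
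\end{proof}

We now expand $\hS^N=(S_\le+S_>)^N$ in $\hA_N$, according to the number of factors $S_>$.

\medskip\noindent{\bf At most one large step.}
The contribution is $\hA'=\langle G\,S_\le^{n+1}\rangle$, where $G=(uv)^2(S_\le+NS_>)$. We have $\|G\|\le2$ for large $n$, and every constituent $s_\lambda$ of $G$ has $\lambda_2\le2$.

Write $n+1=k+k'$ with $k,k'\in[n/3,n]$. By~\eqref{CG}, $\langle Gs_\lambda s_{\lambda'}\rangle$ vanishes unless $\lambda_1+\lambda_1'\ge-2$, in which case $\lambda_1\ge-1$ or $\lambda_1'\ge-1$. By~\eqref{Ik} and Lemma~\ref{lem:bennett},
\[
\hA'\le\big\langle G\,(S_\le^k)^+\,\hS^{k'}\big\rangle+\big\langle G\,(S_\le^{k'})^+\,\hS^{k}\big\rangle=O\big(\eps_n^{1/(8\delta)}I_{\lfloor n/3\rfloor}\big).
\]
We claim that $\hA'=o(n^2\varphi(L)^2)$ when $\delta$ is small enough.
\begin{itemize}
\item If $\beta>3$, then $L\sim mn$ and $\eps_n=O(n^{-c})$, while $n^2\varphi(L)^2\ge n^{-2\beta}$ for large $n$. The claim follows from $I_k\le1$.
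\item If $\beta=3$, then $\mu(x)$ has order $x^4\varphi(x)$, so $n^2\varphi(L)^2$ has order $\eps_n^2L^{-4}$. The function $\mu(x)/x^2$ is regularly varying with index $-1$, and $\eps_n\to0$ is equivalent to the ratio of its values at $L$ and $B_n$. Thus $L/B_n\to\infty$, and $\eps_n\le C(L/B_n)^{-1/2}$ by Potter's bounds. By~\eqref{dom}, $I_{\lfloor n/3\rfloor}=O(B_n^{-4})=O(\eps_n^{-8}L^{-4})$. The claim holds for $\delta<1/80$.
\end{itemize}

\medskip\noindent{\bf At least two large steps.}
The contribution $\hA''$ satisfies
\begin{equation}\label{sandwich}
\binom N2\big\langle(uv)^2S_>^2\,S_\le^n\big\rangle\le\hA''\le\binom N2\big\langle(uv)^2S_>^2\,\hS^n\big\rangle .
\end{equation}
By~\eqref{CG}, $\langle(uv)^2h_rh_{r'}s_\lambda\rangle$ is $0$ if $\lambda_1\ge-1$, and equals $[u^{-r-2}v^{-r'-2}]s_\lambda$ otherwise. Hence, for $G\succeq0$,
\[
\big\langle(uv)^2S_>^2\,G\big\rangle=\sum_{r,r'>\delta L}w_rw_{r'}\,[u^{-r-2}v^{-r'-2}]\,(G-G^+).
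\]
Take $G=S_\le^n$ or $G=\hS^n$. In both cases,
\[
0\preceq\hS^n-(G-G^+)\preceq(\hS^n-S_\le^n)+(S_\le^n)^+,
\]
and the total mass of the right-hand side tends to $0$, by~\eqref{small} and Lemma~\ref{lem:bennett}. Moreover $\sup_{r>\delta L}w_r=O(\varphi(L))$. So both brackets in~\eqref{sandwich} are equal to
\begin{equation}\label{twobig}
\sum_{r,r'>\delta L}w_rw_{r'}\,\PP(U_n=-r-2,\ V_n=-r'-2)+o(\varphi(L)^2).
\end{equation}
By~\eqref{LLN}, only the values $r,r'=L(1+o(1))$ matter in this sum. Since $U_n+V_n\equiv-2n\equiv0$ modulo $\iota$, the sum is $\varphi(L)^2\big(\PP(\iota\mid U_n)+o(1)\big)$. As $U$ takes both values $-1$ and $0$, the residue of $U_n$ is asymptotically uniform. We conclude that
\[
\hA_N\sim\binom N2\frac{\varphi(L)^2}\iota,
\]
and~\eqref{ehat} gives the estimate of $e_n$.

Finally, \eqref{en} is a polynomial identity in the weights. So the lower bound in~\eqref{sandwich} accounts for the excursions with exactly two large steps, and the indices $r,r'$ in~\eqref{twobig} are the levels of these steps. With probability tending to $1$, there are thus exactly two faces of degree larger than $\delta L+2$, and both have degree $L(1+o(1))$. Since $\delta$ can be taken arbitrarily small, the proof is complete. \qed

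%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements and final comments}\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The face next to the boundary}

Theorem~\ref{thm:main} shows that criticality can be read on a single face, without any regularity assumption. Consider a random orientation with outer degree $2$ and $n+1$ edges, drawn according to its weight. The inner face incident to its left boundary corresponds to the first step of the excursion. It has degree $r+2$ with probability
\[
\frac{z_r\,q_{n-1}(0,r;0,0)}{e_n}\longrightarrow\binom{r+2}2w_r .
\]
These limits add up to $1-m$. Hence the degree of this face is tight if and only if the weights are critical. In the subcritical case, a mass $m$ escapes to infinity.

\subsection{D-finiteness in a single variable}

The necessity part of Theorem~\ref{thm:DF} uses the two variables that record the boundary lengths. We do not know whether the D-finiteness of the single series $\sum_ne_nt^n$ forces a set of degrees $\Omega$ to be eventually periodic. It can only hold for countably many sets. Indeed, for $n\ge2$ the difference $e_n-z_{n-2}^2$ is a polynomial in $z_0,\ldots,z_{n-3}$, so the sequence $(e_n)$ determines $\Omega$, and there are countably many D-finite series with integer coefficients.

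\end{document}
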